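\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Elimination of unknowns in differential-algebraic systems:\\ sharp dependence on order and degree,\\ and a superexponential lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unknowns can be eliminated from a system of differential-algebraic equations (DAEs) by differentiating the equations $B$ times and then treating them as polynomial equations. Ovchinnikov, Pogudin and Vo found an admissible $B$ that is doubly exponential in the dimension $m$ of the system.

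We show that, for equations of degree $d$ in $n$ derivatives, $r(2n^m)^{m+1}d^n$ differentiations yield all consequences whose order exceeds that of the system by at most $r$. The dependence on both $r$ and $d$ is optimal. For radical systems of degree $D$ and any dimension $m\ge1$, we show that the worst-case number of differentiations needed for an elimination grows like $D^{m+1}$. Finally, we prove that there is no B\'ezout-type bound $d^{O(n)}$: some quadratic systems require $(n/10)^{n/10}$ differentiations.
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{eq:system}
f_1(\bm x,\bm y)=\ldots=f_N(\bm x,\bm y)=0
\end{equation}
be a system of ordinary DAEs in two groups of unknown functions. The elimination problem asks for the consequences of~\eqref{eq:system} that involve $\bm y$ alone. In the \emph{prolongation-relaxation} method, one adjoins the first $B$ derivatives of each $f_i$, regards all derivatives of the unknowns as independent variables, and applies polynomial elimination. The question of how large $B$ has to be goes back to Ritt~\cite{Ritt}.

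Ovchinnikov, Pogudin and Vo~\cite{OPV} proved that
\begin{equation}\label{eq:old}
B=d^{(n-m+1)2^{m+1}}
\end{equation}
suffices to decide whether an elimination is possible. Here
\begin{itemize}[itemsep=0pt]
\item $n$ is the number of derivatives of $\bm x$ in the system, counting order zero;
\item $d\ge2$ bounds the degrees of the equations in these $n$ variables;
\item $m$ is the dimension of the variety defined by the equations in the $n$-dimensional space.
\end{itemize}
If the derivatives of $\bm y$ are counted too, then~\eqref{eq:old} yields all consequences whose order does not exceed that of the system. Consequences of higher order are reached by enlarging the ambient space, which makes the bound doubly exponential in their order. If the equations generate a radical ideal of degree $D$, the bound of~\cite{OPV} for an elimination grows like $D^{2^{m+1}-2}$, and it is shown there to be asymptotically tight for $m\le1$.

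We determine the true dependence of $B$ on the order and on the degree. All consequences whose order exceeds that of the system by at most $r\ge1$ are obtained with
\begin{equation}\label{eq:new}
B=r\,(2n^m)^{m+1}\,d^{\,n}
\end{equation}
(Theorem~\ref{th:full}), and $rd^n$ differentiations can be necessary. The case $r=1$ replaces~\eqref{eq:old}. For radical ideals, we lower the exponent of $D$ from $2^{m+1}-2$ to $m+1$, with a constant that depends on $m$ only (Theorem~\ref{th:radical}). This exponent is optimal for every $m\ge1$ (Proposition~\ref{prop:lower}).

One would like to remove the middle factor in~\eqref{eq:new}, or at least to prove a bound $d^{O(n)}$, as in the polynomial Nullstellensatz. All earlier lower bounds known to us are compatible with this. We show that it is impossible: for all $\ell,d\ge2$, there is a first-order system with $n=10\ell$ that requires
\[
\bigl(\ell(d-1)\bigr)^{\ell}
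\]
differentiations (Theorem~\ref{th:lower}). Thus, a factor superexponential in $n$ is unavoidable, already for quadratic equations. We do not determine its exact size. For fixed $d\ge2$, our results place the logarithm of the optimal bound between constant multiples of $n\log n$ and $n^2\log n$.

\subsection*{Outline of the approach}

A solution of the $B$-th prolongation is the same as a tuple $\gamma$ of power series that satisfies the system modulo $t^{B+1}$. For the upper bounds, we show that such a $\gamma$ is close to an exact solution.
\begin{enumerate}[itemsep=0pt]
\item Suppose that $\gamma$ is close to a component $X$ of a system of low degree. Then either $\gamma$ can be corrected to a solution on $X$, in series with logarithms, or $\gamma$ nearly annihilates a polynomial of low degree that is nonzero on $X$ (Lemma~\ref{lem:component}). The precision lost in the correction does not depend on $r$. This is why~\eqref{eq:new} is linear in $r$.
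\item The same alternative holds for every subvariety $W$ of the variety of the system, with a degree bound \emph{independent of $W$} (Lemma~\ref{lem:any}). The corresponding step in~\cite{OPV} uses a polynomial of degree up to $\deg W$, so that the degree may be squared each time the dimension drops.
\item We lower the dimension one step at a time, keeping track of the ratio between the order of contact of $W$ with $\gamma$ and the degree of $W$ (Lemma~\ref{lem:contact} and Proposition~\ref{prop:approx}).
\end{enumerate}
For the superexponential lower bound, we encode the $\ell-1$ equations $a_{i+1}=a_i^{\ell}$ by quadratic DAEs in only $O(\ell)$ unknowns. A single equation identifies the value of an unknown polynomial $Q(T)$ at the retained unknown $y$ with $\prod_i(1-a_iy)$. Further equations force the coefficients of $Q$ to be differentially algebraic. When $y$ is generic, this one value therefore determines all the coefficients, and with them $\sum_i a_i^\ell$.

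\subsection*{Related results}
\begin{itemize}[itemsep=2pt]
\item \textbf{Effective differential Nullstellensatz.} Upper bounds preceding~\cite{OPV} are due to Grigoriev~\cite{Grigoriev}, Golubitsky, Kondratieva, Ovchinnikov and Szanto~\cite{GKOS}, D'Alfonso, Jeronimo and Solern\'o~\cite{DJS}, and Gustavson, Kondratieva and Ovchinnikov~\cite{GKO}. The ordinary lower bounds in~\cite{GKOS,GKO} come from chains of $d$-th powers, as in Example~\ref{ex:chain}.

\item \textbf{Multiplicity estimates.} Gabrielov~\cite{Gabrielov} gave a singly exponential bound for the order of an isolated zero of a polynomial along a nonsingular trajectory of a polynomial vector field. Binyamini~\cite{BinMorse} improved it to $2^{n+1}(d+(n-1)\delta)^n$, for a polynomial of degree $d$ and a vector field of degree $\delta$ in $n$ variables. Our Step~3 is Nesterenko's method~\cite{NP}, whose cycle-theoretic form is developed in~\cite{BinCycles}. The pigeonhole argument in Step~2 is familiar from zero estimates~\cite{Philippon}. A general system of DAEs does not define a vector field, so these estimates do not apply to it directly.

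\item \textbf{Approximation theorems.} The alternative between Hensel lifting and passing to a Jacobian locus is taken from Greenberg~\cite{Greenberg}. Approximation for power series solutions of algebraic differential equations was studied by Denef and Lipshitz~\cite{DL}.

\item \textbf{Degree bounds.} Binyamini~\cite{BinBezout} bounded the number of solutions of a system of DAEs, when it is finite, by a quantity of a shape similar to~\eqref{eq:new}. The supports of eliminants of dynamical systems are bounded in~\cite{MP,JL}. Our lower bound exploits the large degree of the graph of the elementary symmetric functions, which also underlies Strassen's bound for their complexity~\cite{Strassen}.
\end{itemize}

\section{Preliminaries and main results}

\subsection{Differential algebra}

All fields have characteristic zero, and $k$ is a field with one derivation. We use the notation of~\cite{OPV}.

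\begin{definition}
Let $\bm x=(x_1,\ldots,x_s)$ and $\bm\alpha\in\mathbb Z_{\ge0}^s$.
\begin{itemize}[itemsep=0pt]
\item $k[\bm x_{\bm\infty}]$ is the ring of differential polynomials in $\bm x$, and $k(\bm x_{\bm\infty})$ is its field of fractions.
\item $k[\bm x_{\bm\alpha}]$ is the polynomial ring in the $|\bm\alpha|=\sum\alpha_i$ variables $x_i^{(j)}$ with $j<\alpha_i$. We write $\bm\alpha+r$ for $(\alpha_1+r,\ldots,\alpha_s+r)$.
\item For $0\le B\le\infty$, $\langle F\rangle^{(B)}$ is the ideal generated by the derivatives of order at most $B$ of the elements of $F$.
\item $V(F)$ is the zero set of $F$, and $I(W)$ is the ideal of a variety $W$. The degree of a variety is the sum of the degrees of its irreducible components over the algebraic closure.
\end{itemize}
\end{definition}

By the differential Nullstellensatz~\cite[Chapter~IV]{Kolchin}, $1\in\langle F\rangle^{(\infty)}$ if and only if $F=0$ has no solution in any differential field extension. Clearing denominators shows that, for $F\subset k[\bm y_{\bm\infty}][\bm x_{\bm\alpha}]$ and $B\le\infty$,
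\begin{equation}\label{eq:localize}
\langle F\rangle^{(B)}\cap k[\bm y_{\bm\infty}]\ne\{0\}\iff 1\in\langle F\rangle^{(B)}\text{ over the field }k(\bm y_{\bm\infty}).
\end{equation}

\subsection{Main results}

In the upper bounds, we exclude the trivial cases in which $\langle F\rangle$ is zero or the whole ring.

\begin{theorem}[Full elimination in every order]\label{th:full}
For every $F\subset k[\bm x_{\bm\alpha},\bm y_{\bm\beta}]$ and every integer $r\ge1$,
\[
\sqrt{\langle F\rangle^{(\infty)}}\cap k[\bm y_{\bm\beta+r}]=\sqrt{\langle F\rangle^{(B)}}\cap k[\bm y_{\bm\beta+r}],
\]
where
\begin{itemize}[itemsep=0pt]
\item $B=r\,(2n^m)^{m+1}d^{\,n}$,
\item $n=|\bm\alpha|+|\bm\beta|$ and $d=\max_{f\in F}\deg f$,
\item $m=\dim\langle F\rangle$ in $k[\bm x_{\bm\alpha},\bm y_{\bm\beta}]$.
\end{itemize}
\end{theorem}

Applying this over $k(\bm y_{\bm\infty})$, with no retained unknowns, and using~\eqref{eq:localize}, we obtain the following.

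\begin{corollary}[Possibility of elimination]\label{cor:elim}
Let $F\subset k[\bm y_{\bm\infty}][\bm x_{\bm\alpha}]$, $n=|\bm\alpha|$, $d=\max_{f\in F}\deg_{\bm x}f$, and $m=\dim\langle F\rangle$ in $k(\bm y_{\bm\infty})[\bm x_{\bm\alpha}]$. Then, for $B=(2n^m)^{m+1}d^n$,
\begin{equation}\label{eq:elim}
\langle F\rangle^{(\infty)}\cap k[\bm y_{\bm\infty}]=\{0\}\iff\langle F\rangle^{(B)}\cap k[\bm y_{\bm\infty}]=\{0\}.
\end{equation}
\end{corollary}

\begin{theorem}[Radical ideals]\label{th:radical}
In the setting of Corollary~\ref{cor:elim}, suppose that $F$ generates a radical ideal of $k(\bm y_{\bm\infty})[\bm x_{\bm\alpha}]$. Let $D_j$ be the sum of the degrees of its $j$-dimensional components. Then~\eqref{eq:elim} holds with
\[
B=1+\sum_{j=1}^m\bigl(2(3j+2)^jD_j\bigr)^{j+1}.
\]
\end{theorem}

For $m=1$, and for small degrees, the bound in~\cite[Theorem~2]{OPV} remains preferable because of its smaller constants.

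\begin{theorem}[Superexponential lower bound]\label{th:lower}
For all integers $\ell,d\ge2$, there is a first-order system $F\subset\mathbb Q[y][\bm x_{\bm\alpha}]$ with $|\bm\alpha|=10\ell$ and of degree $d$ in $\bm x$ such that
\[
\langle F\rangle^{(\infty)}\cap\mathbb Q[y_\infty]\ne\{0\}
\quad\text{and}\quad
\langle F\rangle^{(B)}\cap\mathbb Q[y_\infty]=\{0\}\ \text{ for all }B<\bigl(\ell(d-1)\bigr)^\ell .
\]
\end{theorem}

\begin{proposition}[Lower bound in every dimension]\label{prop:lower}
For all $m,D\ge1$, there is a first-order system over $\mathbb Q$ that generates a prime ideal $I$ of dimension $m$ and degree $D$ such that
\[
1\in I^{(\infty)}\quad\text{and}\quad 1\notin I^{(B)}\ \text{ for all }B<\binom{D+m+1}{m+1}-1.
\]
\end{proposition}

Together with Example~\ref{ex:chain}, these statements give:

\begin{corollary}
The bounds in Theorem~\ref{th:full} and Corollary~\ref{cor:elim} are optimal up to a factor depending only on $n$, for $n\ge3$. The bound in Theorem~\ref{th:radical} is optimal, as a function of the total degree, up to a factor depending only on $m$. Neither Theorem~\ref{th:full} nor Corollary~\ref{cor:elim} holds with $B=d^{O(n)}$, even for $d=2$.
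\end{corollary}

\section{Examples}

The examples use Lemma~\ref{lem:taylor} below. It implies that, if power series satisfy $F=0$ modulo $t^{B+1}$ and give $f$ a nonzero value at $t=0$, then $f\notin\sqrt{\langle F\rangle^{(B)}}$.

\begin{example}[Chains of powers; cf.~\cite{GKOS,GKO}]\label{ex:chain}
Consider the system
\[
y^d=x_1,\quad x_1^d=x_2,\quad\ldots,\quad x_{n-1}^d=0.
\]
It implies $y=0$, and hence $y^{(r)}=0$. The series $y=t^r$, $x_i=t^{rd^i}$ satisfy it modulo $t^{rd^n}$, and $y^{(r)}(0)\ne0$. So Theorem~\ref{th:full} requires $B\ge rd^n$.

For $n\ge3$, the system
\[
x'=1+x^d,\quad (x'-1)^d=x_1,\quad x_1^d=x_2,\quad\ldots,\quad x_{n-2}^d=0
\]
involves $n$ derivatives. It is inconsistent, as it implies $x'=1$ and $x=0$. The solution of the first equation with $x(0)=0$ extends to a solution modulo $t^{d^n}$. So Corollary~\ref{cor:elim} requires $B\ge d^n$.
\end{example}

\begin{example}[The system of Theorem~\ref{th:lower}]\label{ex:main}
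Put $E=\ell(d-1)$. The unknowns to be eliminated are $x$, $a_1,\ldots,a_\ell$, $b_1,\ldots,b_{\ell-1}$, and the coefficients of five polynomials in an auxiliary variable $T$:
\[
Q=1+q_1T+\ldots+q_\ell T^\ell,\qquad P=p_1T+\ldots+p_\ell T^\ell,
\]
together with $\Lambda$ and $M_1$ of degree at most $\ell-1$, and $M_2$ of degree at most $\ell-2$. A prime on a polynomial denotes differentiation of its coefficients, and the subscript $T$ denotes $\partial/\partial T$. With the abbreviations $b_0=1$ and $b_\ell=Q(y)$, the system is
\begin{align}
&x'=1,\qquad a_1=x,\qquad xa_i'=E^{i-1}a_i\quad(1\le i\le\ell),\label{S1}\\
&xQ'=T\Lambda Q_T+M_1Q,\qquad x\Lambda'=T\Lambda\Lambda_T+M_2Q,\label{S2}\\
&b_i=b_{i-1}\bigl(1-a_i^{d-1}y\bigr)\quad(1\le i\le\ell),\label{S3}\\
&TQ_T+PQ\equiv0\pmod{T^{\ell+1}},\label{S4}\\
&p_\ell=a_2+\ldots+a_\ell.\label{S5}
\end{align}
Relations~\eqref{S2} and~\eqref{S4} are imposed coefficient by coefficient. Equations~\eqref{S3} have degree at most $d$ in the eliminated unknowns, and the others have degree at most two.

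The $3\ell+1$ unknowns $x$, $a_i$, and the coefficients of $Q$ and $\Lambda$ occur with their first derivatives. The remaining $4\ell-2$ unknowns are not differentiated. Hence $|\bm\alpha|=10\ell$. The system is analyzed in Section~\ref{sec:lower}.
\end{example}

\section{Proofs}

Section~\ref{sec:approx} translates prolongations into approximate solutions. Sections~\ref{sec:lift}, \ref{sec:reduction}, and~\ref{sec:contact} provide the tools for the three steps of the outline, which are combined in Section~\ref{sec:main}. The lower bounds are proved in Section~\ref{sec:lower}, which uses only Lemma~\ref{lem:taylor}.

Throughout, $K$ is an algebraically closed differential field. This is no restriction: a derivation extends uniquely to the algebraic closure, and this extension preserves dimension, radicality, and membership in ideals and in their radicals.

\subsection{Approximate solutions}\label{sec:approx}

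Let $C$ be a copy of the field $K$ with the zero derivation, and equip $C[\![t]\!]$ with $d/dt$. The Taylor map $a\mapsto\sum_i a^{(i)}t^i/i!$ is a differential embedding $K\to C[\![t]\!]$. \emph{Polynomials over $K$ are always evaluated at series through this embedding.} Let $v$ be the $t$-adic valuation. The valuation of a tuple or a set is the minimum over its elements. Note that $v$ vanishes on $K\setminus\{0\}$.

\begin{lemma}\label{lem:taylor}
Let $F\subset K[\bm x_{\bm\alpha}]$, $f\in K[\bm x_{\bm\infty}]$, and $B\in\mathbb Z_{\ge0}$. Then $f\in\sqrt{\langle F\rangle^{(B)}}$ if and only if, for all $\gamma\in C[\![t]\!]^s$,
\[
v(F(\gamma))>B\implies v(f(\gamma))>0.
\]
\end{lemma}

\begin{proof}
Assignments $\xi\colon x_i^{(j)}\mapsto\xi_{ij}\in K$ correspond bijectively to tuples $\gamma_i=\sum_j\xi_{ij}t^j/j!$. For every differential polynomial $g$, we have $g(\gamma)=\sum_j g^{(j)}(\xi)t^j/j!$. So the condition says that $f$ vanishes at all zeros of $\langle F\rangle^{(B)}$. Only finitely many variables are involved, and Hilbert's Nullstellensatz applies.
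\end{proof}

We rename the variables of $K[\bm x_{\bm\alpha}]$ as $\bm z=(z_1,\ldots,z_n)$. An index $\nu$ is \emph{lower} if $z_\nu'$ is again one of these variables, and we then denote that variable by $z_{\nu^+}$. A point $p$ with coordinates in a differential ring is a \emph{jet} if $p_\nu'=p_{\nu^+}$ for all lower $\nu$. The solutions of the differential system $F=0$ are thus the jets lying on $V(F)$.

We need larger rings. Let
\[
R=C[\lambda][\![t]\!]\subset L=C(\lambda)(\!(t)\!),\qquad\lambda'=1/t,
\]
so that $\lambda$ plays the role of $\log t$. The operator $\theta a=ta'$ acts by $\theta(t^ig(\lambda))=t^i(i+\partial_\lambda)g(\lambda)$. In particular, $v(a')\ge v(a)-1$ for $a\in L$.

Finally, take indeterminates $U_{a\nu}$ for $0\le a\le n$ and $1\le\nu\le n$. Extend $v$ to $L(U)$ by the Gauss valuation, so that the valuation of a polynomial in $U$ is the least valuation of its coefficients. Let $\Omega$ be the completion of an algebraic closure of $L(U)$, and let $\mathcal O$ be its valuation ring. No derivation on $\Omega$ is needed. We will often use that
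\begin{equation}\label{eq:lip}
v\bigl(f(p)-f(q)\bigr)\ge v(p-q)\qquad\text{for }f\in K[\bm z],\ p,q\in\mathcal O^n.
\end{equation}

\subsection{Lifting approximate solutions}\label{sec:lift}

The first lemma solves singular linear systems with a controlled loss of precision. It uses shearing transformations, as in the classical reduction theory~\cite{Moser}.

\begin{lemma}\label{lem:linear}
Let $A$ and $M$ be $N\times N$ matrices over $C[\![t]\!]$, and let $q$ be the rank of $A$. Suppose that the coefficient of $T^q$ in $\det(AT+M)$ has valuation $e<\infty$. Then the operator $\mathcal L=A\theta+M$ on $R[1/t]^N$ has a $C$-linear right inverse $S$ such that $v(Sb)\ge v(b)-e$ for all $b$.
\end{lemma}

\begin{proof}
We use induction on $e$. Let $\bar A$ and $\bar M$ be the values of $A$ and $M$ at $t=0$.

Suppose first that $\det(\bar AT+\bar M)\ne0$, which is the case if $e=0$. A nonzero polynomial in $\partial_\lambda$ is surjective on $C[\lambda]$. Using the adjugate matrix, we see that $\bar A(i+\partial_\lambda)+\bar M$ is surjective on $C[\lambda]^N$ for every $i\in\mathbb Z$. Choosing linear right inverses, we obtain a right inverse $S_0$ of $\mathcal L_0=\bar A\theta+\bar M$ that does not decrease $v$. Since $\mathcal L_0-\mathcal L$ increases $v$, we can take $S=S_0\sum_{i\ge0}((\mathcal L_0-\mathcal L)S_0)^i$.

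Otherwise, $(\bar AT+\bar M)\sum_{i=0}^h\xi_iT^i=0$ for some $\xi_i\in C^N$ with $\xi_h\ne0$. Thus
\[
\bar M\xi_0=0,\qquad\bar M\xi_i=-\bar A\xi_{i-1}\quad(1\le i\le h),\qquad\bar A\xi_h=0.
\]
Let $H_1$ be the span of the $\xi_i$ and $H_2=\bar AH_1$. Then $\bar MH_1\subset H_2$ and $\dim H_2<\dim H_1$. Fix complements of $H_1$ and $H_2$ in $C^N$. Let $P_1$ act as $t^{-1}$ on $H_1$, let $P_2$ act as $t$ on $H_2$, and let each be the identity on the corresponding complement. If $\Pi$ is the projection onto $H_1$, then
\[
P_2\mathcal LP_1=A_1\theta+M_1,\qquad A_1=P_2AP_1,\quad M_1=P_2MP_1-A_1\Pi.
\]
These matrices have entries in $C[\![t]\!]$ because $\bar A$ and $\bar M$ map $H_1$ into $H_2$.

The term $A_1\Pi$ does not affect the coefficient of $T^q$ in $\det(A_1T+M_1)$. Indeed, after row operations, only $q$ rows of $A_1$ are nonzero, and this coefficient does not involve the corresponding rows of $M_1$. Its valuation is therefore $e+\dim H_2-\dim H_1\le e-1$. By induction, $P_2\mathcal LP_1$ has a right inverse $S_1$ that decreases $v$ by at most $e-1$. We take $S=P_1S_1P_2$.
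\end{proof}

The second lemma ensures that a corrected point stays on the intended component.

\begin{lemma}\label{lem:branch}
Let $X\subset\mathbb A^n$ be an irreducible variety over $K$ of codimension $c$, let $\bm g=(g_1,\ldots,g_c)\in I(X)^c$, and let $\Delta$ be a $c\times c$ minor of the Jacobian matrix of $\bm g$. If $w,p\in\mathcal O^n$ satisfy
\[
w\in X(\Omega),\qquad \bm g(p)=0,\qquad v(p-w)>v(\Delta(w)),
\]
then $p\in X(\Omega)$.
\end{lemma}

\begin{proof}
Order the variables so that the Jacobian matrix at $w$ is $(G_1\ G_2)$, where $\delta=\det G_1$ has the least valuation among the $c\times c$ minors. Then $\delta\ne0$, and $G_1^{-1}G_2$ has entries in $\mathcal O$. For $\eta=(\eta_1,\eta_2)$, Taylor's formula gives
\begin{equation}\label{eq:implicit}
\delta^{-2}\adj(G_1)\,\bm g(w+\delta\eta)=\eta_1+G_1^{-1}G_2\eta_2+\mathcal N(\eta),
\end{equation}
where $\mathcal N$ has coefficients in $\mathcal O$ and no terms of degree less than two. The right-hand side has a formal zero $\eta_1=\varphi(\eta_2)$ with coefficients in $\mathcal O$ and $\varphi(0)=0$.

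The scheme $\bm g=0$ is smooth of dimension $\dim X$ at $w$, so it coincides with $X$ near $w$. Hence, for $f\in I(X)$, the formal series $f\bigl(w+\delta(\varphi(\eta_2),\eta_2)\bigr)$ is zero.

Now $p=w+\delta\eta$ with $v(\eta)>0$. The series $\varphi$ converges at $\eta_2$. By~\eqref{eq:implicit}, two zeros of positive valuation with the same $\eta_2$ coincide. So $\eta_1=\varphi(\eta_2)$, and $f(p)=0$ for all $f\in I(X)$.
\end{proof}

\subsection{Dimension reduction}\label{sec:reduction}

\subsubsection{Components of systems of low degree}

The next lemma is a standard application of multiplier ideals. For related degree bounds, see~\cite{CP}.

\begin{lemma}\label{lem:generators}
Let $X$ be an irreducible component of codimension $c\ge1$ of the zero set of some polynomials of degree at most $\delta$. Then $I(X)$ contains $c$ polynomials of degree at most $c\delta$ whose Jacobian matrix has rank $c$ at the generic point of $X$.
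\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal sheaf on $\mathbb P^n$ generated by the given polynomials, homogenized to degree $\delta$. Choose a log resolution $\pi$ of $\mathfrak a$ that dominates the blow-up of the closure $\overline X$. For a prime divisor $Z$ on the resolution, let $a_Z$ be the order of $\mathfrak a$ along $Z$, and let $k_Z$ be the coefficient of $Z$ in the relative canonical divisor. Put
\[
\kappa=\min\{(k_Z+1)/a_Z\mid\pi(Z)=\overline X\}.
\]
The divisor coming from the blow-up has $k_Z=c-1$, so $\kappa\le c$.

The multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^\kappa)$ consists of the functions that vanish to order at least $\lfloor\kappa a_Z\rfloor-k_Z$ along each $Z$. Since $X$ is a component of the zero set of $\mathfrak a$, only divisors with $\pi(Z)=\overline X$ impose conditions at the generic point of $X$. For them, $\lfloor\kappa a_Z\rfloor-k_Z\le1$, with equality at least once. So the stalk of $\mathcal J$ at this point is the maximal ideal.

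Nadel's vanishing theorem~\cite[Section~9.4]{Lazarsfeld}, which holds over $K$ by the Lefschetz principle, states that $H^i(\mathbb P^n,\mathcal J(b))=0$ for $i>0$ and $b+n+1>\kappa\delta$. Hence $\mathcal J$ is $c\delta$-regular, and $\mathcal J(c\delta)$ is generated by its global sections. Some $c$ of these sections form a regular system of parameters at the generic point of $X$.
\end{proof}

\begin{lemma}\label{lem:component}
Let $X\ne\mathbb A^n$ be an irreducible component of the zero set of some polynomials of degree at most $\delta$. Let $\gamma\in C[\![t]\!]^n$ be a jet, and let $w\in X(\Omega)$ satisfy $2\le\rho<\infty$, where $\rho=v(w-\gamma)$. Then at least one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item there is a jet $p\in X(L)$ with $v(p-\gamma)>\rho/2$;
\item there is $h\in K[\bm z]\setminus I(X)$ with $\deg h\le n^2\delta$ and $v(h(\gamma))\ge\rho/2$.
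\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:lip}, $v(f(\gamma))\ge\rho$ for all $f\in I(X)$. Take $\bm g=(g_1,\ldots,g_c)$ from Lemma~\ref{lem:generators}.

Choose a set $J_1$ of lower indices that gives a transcendence basis of the subfield of $K(X)$ generated by the lower coordinates. Complete it to a transcendence basis of $K(X)$ by a set $J_2$ of further indices. Let $J_3$ be the set of the remaining $c$ indices. Put
\[
G=(\partial\bm g/\partial z_\nu)_{\nu\in J_3},\qquad\Delta=\det G.
\]
The $dz_\mu$ with $\mu\in J_1\cup J_2$ form a basis of the K\"ahler differentials of $K(X)/K$, so $\Delta\notin I(X)$.

Let $\bm g^\partial$ be obtained from $\bm g$ by differentiating the coefficients. For $\nu\in J_3$, let $A_{\nu\mu}$ and $A_{\nu0}$ be the $\nu$-th entries of $\adj(G)\,\partial\bm g/\partial z_\mu$ and $\adj(G)\,\bm g^\partial$. The chain rule gives, for every $p\in L^n$,
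\begin{equation}\label{eq:cramer}
\bigl(\adj(G(p))\,\bm g(p)'\bigr)_\nu=\Delta(p)\,p_\nu'+\sum_{\mu\in J_1\cup J_2}A_{\nu\mu}(p)\,p_\mu'+A_{\nu0}(p).
\end{equation}
Likewise, $\Delta\,dz_\nu+\sum_\mu A_{\nu\mu}dz_\mu=0$ on $X$. If $\nu\in J_3$ is lower, then $z_\nu$ is algebraic over the coordinates indexed by $J_1$, and so
\begin{equation}\label{eq:vanish}
A_{\nu\mu}\in I(X)\quad\text{for }\mu\in J_2.
\end{equation}
For each lower $\nu\in J_3$, define
\[
h_\nu=\Delta z_{\nu^+}+\sum_{\mu\in J_1}A_{\nu\mu}z_{\mu^+}+A_{\nu0}.
\]
The degrees of $\Delta$ and $h_\nu$ are at most $c(c\delta-1)+1\le n^2\delta$. By~\eqref{eq:cramer} for $p=\gamma$ and by~\eqref{eq:vanish}, we have $v(h_\nu(\gamma))\ge\rho-1\ge\rho/2$. So (b) holds if some $h_\nu$ is not in $I(X)$. It also holds, with $h=\Delta$, if $v(\Delta(\gamma))\ge\rho/2$.

Assume now that all $h_\nu$ lie in $I(X)$ and that $e:=v(\Delta(\gamma))<\rho/2$. We look for $p=\gamma+\eta$, with $\eta\in R^n$ and $\eta_\mu=0$ for $\mu\in J_2$, such that
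\begin{equation}\label{eq:square}
\theta\eta_\mu-t\eta_{\mu^+}=0\quad(\mu\in J_1),\qquad\bm g(\gamma+\eta)=0.
\end{equation}
This is a square system $\mathcal L\eta=-\bigl(0,\ \bm g(\gamma)+\mathcal N(\eta)\bigr)$, where $\mathcal N$ has coefficients in $C[\![t]\!]$ and no terms of degree less than two. In $\mathcal L=A\theta+M$, the matrix $A$ is the identity on the block $J_1$ and zero elsewhere. The coefficient of $T^{|J_1|}$ in $\det(AT+M)$ is $\Delta(\gamma)$. With $S$ from Lemma~\ref{lem:linear}, the map
\[
\eta\mapsto-S\bigl(0,\ \bm g(\gamma)+\mathcal N(\eta)\bigr)
\]
preserves the ball $v(\eta)\ge\rho-e$. On this ball, it increases the valuations of differences by at least $\rho-2e>0$. Since $R$ is complete, the map has a fixed point, which solves~\eqref{eq:square}.

We have $v(p-\gamma)\ge\rho-e>\rho/2>e$. Hence $v(\Delta(p))=v(\Delta(w))=e$ and $v(p-w)>e$, so $p\in X$ by Lemma~\ref{lem:branch}. By~\eqref{eq:square}, $p_\mu'=p_{\mu^+}$ for $\mu\in J_1$. For a lower $\nu\in J_3$, relations~\eqref{eq:cramer} and~\eqref{eq:vanish} now give
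\[
0=\Delta(p)(p_\nu'-p_{\nu^+})+h_\nu(p)=\Delta(p)(p_\nu'-p_{\nu^+}).
\]
As $J_2$ contains no lower index, $p$ is a jet, and (a) holds.
\end{proof}

\subsubsection{Arbitrary subvarieties}

\begin{lemma}\label{lem:any}
Let $F\subset K[\bm z]$ have degree at most $d$, with $\dim V(F)=m<n$, and let $W\subset V(F)$ be irreducible of dimension $j$. Let $\gamma\in C[\![t]\!]^n$ be a jet, and let $w\in W(\Omega)$ satisfy $2\le\rho<\infty$, where $\rho=v(w-\gamma)$. Then at least one of the following holds:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item there is a jet $p\in L^n$ with $F(p)=0$ and $v(p-\gamma)>\rho/2$;
\item there is $h\in K[\bm z]\setminus I(W)$ with $\deg h\le n^{2(m-j+1)}d$ and $v(h(\gamma))\ge\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_i$ be the zero set of the elements of $I(W)$ of degree at most $n^{2i}d$. Then
\[
V(F)\supset X_0\supset X_1\supset\ldots\supset W.
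\]
Let $m_i$ be the largest dimension of a component of $X_i$ that contains $W$. Since $m\ge m_0\ge m_1\ge\ldots\ge j$, we have $m_i=m_{i+1}$ for some $i\le m-j$. So $X_i$ and $X_{i+1}$ have a common component $X\supset W$.

Apply Lemma~\ref{lem:component} to $X$ with $\delta=n^{2i}d$. Its first alternative gives (a). The second gives a polynomial $h$ of degree at most $n^{2(i+1)}d$ that does not vanish on $X\subset X_{i+1}$. By the definition of $X_{i+1}$, we have $h\notin I(W)$, which gives (b).
\end{proof}

\subsection{Order of contact and intersections}\label{sec:contact}

Let $W\subset\mathbb P^n$ be irreducible over $K$, of dimension $j$ and degree $D$. Its Chow form $\Ch_W(u_0,\ldots,u_j)$ is a polynomial in the coefficients of $j+1$ linear forms, and it vanishes exactly when they have a common zero on $W$. We use two classical facts; see~\cite[Chapters~3 and~5]{NP}. Let $u_1,\ldots,u_j$ be linear forms over $\Omega$ with finitely many common zeros on $W$.
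\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item\label{C1} There are vectors $w_1,\ldots,w_D\in\Omega^{n+1}$, representing these zeros, such that $\Ch_W(u,u_1,\ldots,u_j)=\prod_iu(w_i)$ for all linear forms $u$.
\item\label{C2} Let $j\ge1$, and let a form $H$ over $K$ cut out the cycle $\sum m_ZZ$ on $W$. Then $\sum m_Z\deg Z=D\deg H$, and $\prod_Z\Ch_Z(u_1,\ldots,u_j)^{m_Z}=\prod_iH(w_i)$ up to a factor in $K\setminus\{0\}$.
\end{enumerate}
Fix $\gamma\in C[\![t]\!]^n$, and let $u_a=\sum_{\nu=1}^nU_{a\nu}(z_\nu-\gamma_\nu z_0)$ be generic linear forms vanishing at $\gamma$. Following Nesterenko, define
\[
\ord W=v\bigl(\Ch_W(u_0,\ldots,u_j)\bigr)\in[0,\infty].
\]
Any other $j+1$ of the forms $u_a$ give the same value. For an affine variety, we use its projective closure.

\begin{lemma}\label{lem:contact}
Let $W\subset\mathbb A^n$ be irreducible of dimension $j$ and degree $D$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
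\item We have $\ord W\ge v(I(W)(\gamma))$.
\item Suppose that $\ord W\ge\tau D$, where $0<\tau<\infty$. Then there is $w\in W(\Omega)$ such that $\rho:=v(w-\gamma)\ge\tau$ and the following holds. If $h\in K[\bm z]\setminus I(W)$ and $0<\varepsilon\le1$ satisfy
\[
v(h(\gamma))\ge\varepsilon\min(\rho,\tau D),
\]
then $j\ge1$, and $W\cap V(h)$ has a component $Z$ with
\[
\deg Z\le D\deg h\qquad\text{and}\qquad\ord Z\ge\frac{\varepsilon\tau}{\deg h}\deg Z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coefficients of $\Ch_W(u_0,\ldots,u_j)$ with respect to $U$ are polynomials in $\gamma$ over $K$, and these polynomials vanish on $W$.

(ii) The residues of $u_1,\ldots,u_j$ define generic hyperplanes through $\gamma(0)$, so they meet the closure of $W$ in a finite set. Hence the form $\Ch_W(\,\cdot\,,u_1,\ldots,u_j)$ has nonzero residue. By Gauss's lemma, the vectors in~\ref{C1} can be chosen with $v(w_i)=0$. They are algebraic over a field that does not involve the $U_{0\nu}$. Therefore,
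\[
\ord W=\sum_{i=1}^D\rho_i,\qquad\text{where }\rho_i:=v(u_0(w_i))=\min_\nu v(w_{i\nu}-\gamma_\nu w_{i0})\ge0.
\]
If $\rho_i>0$, then $v(w_{i0})=0$, and $w_i$ represents a point of $W(\Omega)$ whose difference from $\gamma$ has valuation $\rho_i$. Let $w$ be such a point with the largest $\rho_i=\rho$. Then $\rho\ge\tau$.

Now let $h$ be as stated. It is not constant, since $v(h(\gamma))>0$. If $j$ were $0$, then $h(w)$ would be a nonzero element of $K$ of positive valuation, by~\eqref{eq:lip}. So $j\ge1$. Let $H$ be the homogenization of $h$. By~\ref{C2} and~\eqref{eq:lip},
\[
\sum_Zm_Z\ord Z=\sum_iv(H(w_i))\ge\sum_i\min\bigl(\rho_i,v(h(\gamma))\bigr)\ge\varepsilon\tau D.
\]
For the last inequality, note that the $i$-th term is at least $\varepsilon\rho_i$ if $\rho\le\tau D$, and that the largest term is at least $\varepsilon\tau D$ otherwise. Since $\sum m_Z\deg Z=D\deg h$, some $Z$ satisfies both required inequalities. As $\ord Z>0$, this $Z$ contains $\gamma(0)$, so it does not lie at infinity.
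\end{proof}

\subsection{Proofs of the upper bounds}\label{sec:main}

\subsubsection{From approximate to exact solutions}

\begin{proposition}\label{prop:approx}
Let $F\subset K[\bm z]$ have degree at most $d$, with $\dim V(F)=m$ and $0\le m<n$. Let $W\subset\mathbb A^n$ be irreducible of dimension $j$, let $r\ge1$, and put
\[
N=r\,(2n^m)^{m+1}d^{\,j}\deg W.
\]
If a jet $\gamma\in C[\![t]\!]^n$ satisfies $v(F(\gamma))\ge N$ and $v(I(W)(\gamma))\ge N$, then there is a jet $p\in L^n$ with $F(p)=0$ and $v(p-\gamma)>r$.
\end{proposition}

\begin{proof}
Suppose that there is no such $p$. Put $\kappa_i=2n^{2(m-i+1)}$ for $1\le i\le m$ and $\kappa_i=1$ for $i>m$, so that $2\prod_{i\ge1}\kappa_i=(2n^m)^{m+1}$. For $i=j,j-1,\ldots$, we construct an irreducible variety $W_i$ of dimension $i$ and a real number $\tau_i$ such that
\begin{equation}\label{eq:invariant}
\tau_i\ge2r\,\kappa_1\cdots\kappa_i\,d^{\,i}\qquad\text{and}\qquad\tau_i\deg W_i\le\min(N,\ord W_i).
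\end{equation}
By Lemma~\ref{lem:contact}(i), we can start with $W_j=W$ and $\tau_j=N/\deg W$. Given $W_i$ and $\tau_i$, take $w$ and $\rho\ge\tau_i\ge2r$ from Lemma~\ref{lem:contact}(ii).
\begin{itemize}[itemsep=0pt]
\item If $W_i\not\subset V(F)$, choose $h\in F\setminus I(W_i)$ and $\varepsilon=1$. Then $v(h(\gamma))\ge N\ge\tau_i\deg W_i$.
\item If $W_i\subset V(F)$, then $i\le m$. Also $\rho<\infty$, since otherwise we could take $p=\gamma$. Alternative (a) of Lemma~\ref{lem:any} is excluded by our assumption. Choose $h$ from alternative (b), and $\varepsilon=1/2$.
\end{itemize}
In both cases, Lemma~\ref{lem:contact}(ii) shows that $i\ge1$ and provides a component $W_{i-1}$ of $W_i\cap V(h)$. Since $\deg h\le\varepsilon\kappa_id$, the number $\tau_{i-1}=\varepsilon\tau_i/\deg h$ satisfies~\eqref{eq:invariant} for $i-1$. The construction thus reaches $i=0$, where the conclusion $i\ge1$ is a contradiction.
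\end{proof}

\subsubsection{Full elimination}

\begin{proof}[Proof of Theorem~\ref{th:full}]
We work over $K=\overline k$ and treat $\bm x$ and $\bm y$ together as the unknowns. Let $f\in\sqrt{\langle F\rangle^{(\infty)}}\cap k[\bm y_{\bm\beta+r}]$, and let $\gamma$ be a tuple of power series with $v(F(\gamma))>B$. By Lemma~\ref{lem:taylor}, it is enough to show that $v(f(\gamma))>0$.

Apply Proposition~\ref{prop:approx} with $W=\mathbb A^n$ to the jet of $\gamma$. We obtain a solution $p$ of $F=0$ in $L$ such that each of the $n$ coordinates of $p-\gamma$ has valuation greater than $r$. Unknowns that contribute no coordinate are left unchanged. A differentiation decreases $v$ by at most one, so the values at $p$ and at $\gamma$ of every variable of $f$ differ by an element of positive valuation. Since $f(p)=0$, inequality~\eqref{eq:lip} gives $v(f(\gamma))>0$. The reverse inclusion is clear.
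\end{proof}

\subsubsection{Radical ideals}

To remove the dependence on $n$, we use a generic differential projection.

\begin{lemma}\label{lem:prime}
Let $W\subset\mathbb A^n$ be irreducible of dimension $j\ge1$ and degree $D$, and suppose that $W$ contains no jet over any differential field extension of $K$. Then, for every jet $\gamma\in C[\![t]\!]^n$,
\[
v(I(W)(\gamma))<\bigl(2(3j+2)^jD\bigr)^{j+1}.
\]
\end{lemma}

\begin{proof}
Let $q$ be the number of lower indices. It is positive, as otherwise every point would be a jet. Adjoin differential indeterminates $c_{a\nu}$, for $1\le a\le j+1$ and lower $\nu$, and let $K_1$ be the algebraic closure of the resulting field. Passing to $K_1$ does not change $v(I(W)(\gamma))$.

Let $\pi\colon\mathbb A^n\to\mathbb A^{3j+2}$ be the linear map over $K_1$ whose components are
\[
Y_a=\sum_{\nu\text{ lower}}c_{a\nu}z_\nu,\qquad Y_a^+=\sum_{\nu\text{ lower}}(c_{a\nu}'z_\nu+c_{a\nu}z_{\nu^+})\qquad(1\le a\le j+1),
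\]
and $j$ linear forms that define a finite map $W\to\mathbb A^j$. In the target, the lower coordinates are the $Y_a$, with derivatives $Y_a^+$. Then $\pi(p)$ is a jet if and only if
\begin{equation}\label{eq:defect}
\sum_{\nu\text{ lower}}c_{a\nu}(p_\nu'-p_{\nu^+})=0\qquad(1\le a\le j+1).
\end{equation}
In particular, $\pi(\gamma)$ is a jet. Since $\pi|_W$ is finite, $W_1=\pi(W)$ is closed and irreducible of dimension $j$. It has degree at most $D$ and is the zero set of a family $F_1$ of polynomials of degree at most $D$~\cite[Lemma~2 and Proposition~3]{Heintz}.

We claim that $W_1$ contains no jet. Otherwise, some point $p$ of $W$, over an algebraically closed differential extension of $K_1$, satisfies~\eqref{eq:defect}. The differential transcendence degree of $p$ over $K$ is at most $j$. As $p$ is not a jet, \eqref{eq:defect} expresses $j+1$ of the $c_{a\nu}$ in terms of $p$, $p'$, and the other $c_{a\nu}$. So the differential transcendence degree of $(p,c)$ over $K$ is at most
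\[
j+(j+1)(q-1)<(j+1)q.
\]
This contradicts the differential independence of the $c_{a\nu}$.

Proposition~\ref{prop:approx}, applied over $K_1$ to $F_1$, $W_1$, and $r=1$, now shows that
\[
v\bigl(I(W_1)(\pi(\gamma))\bigr)<\bigl(2(3j+2)^j\bigr)^{j+1}D^{j+1}.
\]
The left-hand side is at least $v(I(W)(\gamma))$, because $\pi^*I(W_1)\subset I(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:radical}]
Let $K$ be the algebraic closure of $k(\bm y_{\bm\infty})$, and suppose that $1\in\langle F\rangle^{(\infty)}$ over $K$. By~\eqref{eq:localize} and Lemma~\ref{lem:taylor}, it is enough to show that $v(F(\gamma))\le B$ for every jet $\gamma\in C[\![t]\!]^n$. Since $\langle F\rangle$ is radical, it contains the product of the ideals of the components $W$ of $V(F)$. Hence
\[
v(F(\gamma))\le\sum_Wv(I(W)(\gamma)).
\]
No component contains a jet. By Lemma~\ref{lem:prime}, the components of dimension $j\ge1$ contribute at most $(2(3j+2)^jD_j)^{j+1}$ in total.

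A zero-dimensional component $\{a\}$ contributes $v(a-\gamma)$, which is positive only for $a=\gamma(0)$. Since $a$ is not a jet, there is a lower $\nu$ such that
\[
(a-\gamma)_\nu'-(a-\gamma)_{\nu^+}=a_\nu'-a_{\nu^+}\in K\setminus\{0\}.
\]
So $v(a-\gamma)\le1$, and the zero-dimensional components contribute at most $1$ in total.
\end{proof}

\subsection{Proofs of the lower bounds}\label{sec:lower}

\subsubsection{Failure of a B\'ezout-type bound}

Let $F$ be the system of Example~\ref{ex:main}, and recall that $E=\ell(d-1)\ge2$.

\begin{lemma}\label{lem:inconsistent}
The system $F=0$ has no solution in a differential field extension of $\mathbb Q(y_\infty)$.
\end{lemma}

\begin{proof}
Suppose that it has a solution in such a field, which we may take to be algebraically closed. Note that $x\ne0$, since $x'=1$.

Let $\xi$ be a root of $Q$ of multiplicity $\mu$. It is nonzero, because $Q(0)=1$. Write $Q=(T-\xi)^\mu Q_1$. Divide the first identity of~\eqref{S2} by $(T-\xi)^{\mu-1}$, set $T=\xi$, and cancel $\mu Q_1(\xi)$. This gives
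\[
x\xi'=-\xi\Lambda(\xi).
\]
By the second identity of~\eqref{S2},
\[
x\cdot\bigl(\Lambda(\xi)\bigr)'=x\Lambda'(\xi)+\Lambda_T(\xi)\,x\xi'=x\Lambda'(\xi)-\xi\Lambda(\xi)\Lambda_T(\xi)=0.
\]
Thus $(x\xi'/\xi)'=0$, and $\xi$ is differentially algebraic over $\mathbb Q$. Since $Q=\prod(1-T/\xi)$, with the product taken over all roots with multiplicities, the coefficients of $Q$ are differentially algebraic over $\mathbb Q$. By~\eqref{S1}, so are the $a_i$.

The element $y$ is not differentially algebraic over $\mathbb Q$. It is therefore transcendental over the field generated by the $q_i$ and $a_i$. Equations~\eqref{S3} give $Q(y)=\prod_i(1-a_i^{d-1}y)$, and so
\[
Q(T)=\prod_{i=1}^\ell\bigl(1-a_i^{d-1}T\bigr).
\]
Then $-TQ_T/Q=\sum_{j\ge1}\sum_ia_i^{(d-1)j}T^j$, and~\eqref{S4} yields $p_\ell=\sum_ia_i^E$. Equation~\eqref{S5} becomes
\[
(a_1^E-a_2)+\ldots+(a_{\ell-1}^E-a_\ell)+a_\ell^E=0.
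\]
By~\eqref{S1}, the $i$-th summand lies in the eigenspace of the $\mathbb Q$-linear operator $u\mapsto xu'$ with eigenvalue $E^i$. These eigenvalues are distinct, so every summand is zero. Hence $a_\ell=0$, then $a_{\ell-1}=0$, and finally $x=a_1=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:approximate}
Over $\mathbb Q(y_\infty)$, the system $F=0$ has a power series solution modulo $t^{E^\ell}$.
\end{lemma}

\begin{proof}
Put $x=t$ and $a_i=t^{E^{i-1}}$, so that~\eqref{S1} holds. With the distinct exponents $e_i=(d-1)E^{i-1}$, put
\[
Q=\prod_{i=1}^\ell(1-t^{e_i}T),\qquad
\Lambda=\sum_{i=1}^\ell e_i\prod_{j\ne i}\frac{1-t^{e_j}T}{1-t^{e_j-e_i}}.
\]
For every nonzero integer $e$, positive or negative, $1/(1-t^e)$ lies in $\mathbb Q[\![t]\!]$. So the coefficients of $\Lambda$ are power series.

The roots of $Q$ are $\xi_i=t^{-e_i}$. They are simple, and $\Lambda(\xi_i)=e_i$, so $t\xi_i'=-\xi_i\Lambda(\xi_i)$. Differentiating the equalities $Q(\xi_i)=0$ and $\Lambda(\xi_i)=e_i$, we find that both
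\[
tQ'-T\Lambda Q_T\qquad\text{and}\qquad t\Lambda'-T\Lambda\Lambda_T
\]
vanish at every $\xi_i$. They are therefore divisible by $Q$ in $\mathbb Q(\!(t)\!)[T]$. The quotients $M_1$ and $M_2$ have degrees at most $\ell-1$ and $\ell-2$. Their coefficients are power series, because $Q$ is invertible in $\mathbb Q[\![t]\!][\![T]\!]$. Thus~\eqref{S2} holds.

Finally, put
\[
b_i=\prod_{j\le i}(1-t^{e_j}y),\qquad p_j=\sum_{i=1}^\ell t^{je_i},
\]
where $y$ stands for its Taylor series. Then~\eqref{S3} and~\eqref{S4} hold exactly, and $p_\ell-a_2-\ldots-a_\ell=t^{E^\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Over $\mathbb Q(y_\infty)$, Lemma~\ref{lem:inconsistent} gives $1\in\langle F\rangle^{(\infty)}$, while Lemmas~\ref{lem:approximate} and~\ref{lem:taylor} give $1\notin\langle F\rangle^{(B)}$ for $B<E^\ell$. It remains to apply~\eqref{eq:localize}.
\end{proof}

\subsubsection{Tightness in every dimension}

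The following argument extends the construction given for $m=1$ in~\cite[Proposition~1]{OPV}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $c_i=(D+1)^{i-1}$, $\gamma=(t,e^{c_1t},\ldots,e^{c_mt})$, and $\psi(\delta)=\binom{\delta+m+1}{m+1}-1$. For $\delta\le D$, the monomials of degree at most $\delta$ in $x_0,\ldots,x_m$ evaluate at $\gamma$ to distinct functions $t^ie^{bt}$. These functions form a basis of solutions of a linear differential equation of order $\psi(\delta)+1$ with constant coefficients. Hence the valuations $v(P(\gamma))$ of nonzero polynomials $P$ of degree at most $\delta$ are exactly $0,1,\ldots,\psi(\delta)$.

Choose $P\in\mathbb Q[x_0,\ldots,x_m]$ of degree at most $D$ with $v(P(\gamma))=\psi(D)$. Then $\deg P=D$. The polynomial $\psi$ has nonnegative coefficients, no constant term, and degree at least two. So $\psi(\delta_1)+\psi(\delta_2)<\psi(\delta_1+\delta_2)$ for $\delta_1,\delta_2\ge1$, and $P$ is irreducible. The monomials that involve at least one of $x_1,\ldots,x_m$ evaluate to solutions of a constant-coefficient equation of order less than $\psi(D)+1$. So $P$ is not a combination of them, that is, $P(x_0,0,\ldots,0)\ne0$.

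The ideal
\[
I=\langle x_0'-1,\ x_1'-c_1x_1,\ \ldots,\ x_m'-c_mx_m,\ P\rangle
\]
is prime of dimension $m$ and degree $D$. By Lemma~\ref{lem:taylor} applied to $\gamma$, we have $1\notin I^{(B)}$ for $B<\psi(D)$.

Suppose that the system has a solution, and write $P=\sum_{\bm b}P_{\bm b}(x_0)x_1^{b_1}\cdots x_m^{b_m}$. At this solution, the term indexed by $\bm b$ lies in the generalized eigenspace of the derivation with eigenvalue $\sum b_ic_i$. These eigenvalues are distinct, so every term vanishes. In particular, $P(x_0,0,\ldots,0)=0$. Then $x_0$ is algebraic over $\mathbb Q$, which contradicts $x_0'=1$. Hence $1\in I^{(\infty)}$.
\end{proof}

\end{document}
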